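\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\bz{\mathbb Z}
\newcommand{\TP}{\mathrm{TP}}

\begin{document}

\title{A short proof of the positivity of tails of pentagonal number series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with no use of a computer, of Zhou's theorems on tails of the pentagonal number series divided by three factors. It covers all eight of his triples and finds every vanishing coefficient. A cancellation noticed by Euler keeps the coefficients within a bounded distance of a piecewise quadratic function, whose local minima have a product formula.
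\end{abstract}
\maketitle

\section{Introduction}

We write $(q;q)_\infty=\prod_{j\ge1}(1-q^j)$, $x_+=\max(x,0)$, and $p_j=j(3j+1)/2$ for $j\in\bz$. Thus $p_0<p_{-1}<p_1<p_{-2}<\cdots$ and $p_{-j-1}=p_j+2j+1$. In this notation Euler's pentagonal number theorem reads
\begin{equation}\label{PNT}
(q;q)_\infty=\sum_{j\in\bz}(-1)^jq^{p_j}=1-q-q^2+q^5+q^7-q^{12}-q^{15}+q^{22}+q^{26}-\cdots.
\end{equation}
For $k\ge1$, deleting the first $2k$ terms and normalizing the sign leaves the tail
$$T_k(q)=\sum_{j\ge k}(-1)^{j-k}q^{p_j}(1-q^{2j+1}).$$
Andrews and Merca \cite{AM} showed in 2012 that $T_k(q)/(q;q)_\infty$ has non-negative coefficients.

\medskip

Three factors of the denominator can already be enough. For distinct, pairwise coprime positive integers $\alpha,\beta,\gamma$, put
$$D(q)=(1-q^\alpha)(1-q^\beta)(1-q^\gamma),\qquad
\sum_{n\ge0}\TP_{\alpha,\beta,\gamma}^k(n)q^n=\frac{T_k(q)}{D(q)}.$$
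Yao \cite{Yao} proved non-negativity for the triple $(1,2,3)$. Zhou \cite[Theorems 1.1 and 1.2]{Zhou} obtained the two theorems below, and used them to settle conjectures of Merca and of Krattenthaler, Merca and Radu. Our purpose is to prove them more simply.

\begin{theorem}[Zhou]\label{mth1}
Let $k\ge1$ and $n\ge p_k$. For each of the following triples, $\TP_{\alpha,\beta,\gamma}^k(n)$ is zero if $k=1$ and $n$ is listed beside the triple, and is positive otherwise:
\begin{align*}
(1,2,3)&:\ 13; & (1,3,4)&:\ 11,13,14,17,38,41;\\
(1,2,5)&:\ 11,13,15; & (1,3,5)&:\ 10,11,13,14,16,37;\\
(1,2,7)&:\ 7,9,11,13,14,15.
\end{align*}
\end{theorem}

\begin{theorem}[Zhou]\label{mth2}
Let $k\ge2$ and $n\ge p_k$. For each of the following triples, $\TP_{\alpha,\beta,\gamma}^k(n)$ is zero if $\alpha=2$ and $n=p_k+1$, or if $k=2$ and $n$ is listed beside the triple, and is positive otherwise:
$$(1,4,9):\ 21,24,25;\qquad (2,3,5):\ 20,23;\qquad (2,3,7):\ 12,15,18,21,24,27.$$
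\end{theorem}

\begin{remark}
Liu \cite{Liu} treated other quadratic exponents and further triples, one of which is used by Saikia and Sarma \cite{SS}. Liu and Liao \cite{LL} handled four and five factors, by minimizing polynomials interval by interval in Maple. Ding, Sun and Zhou \cite{DSZ} recently proved a two-variable theorem by an injection. It gives non-negativity for the four exponents $1,2,4,5$ and $k\ge2$, and does not contain the theorems above.
\end{remark}

We start where Zhou does: the coefficients of $1/D(q)$ are a quadratic polynomial plus a periodic sequence \cite[Part One, Problem 27.1]{PS}. We also keep his telescoping sum for the quadratic part. In \cite{Zhou}, as in \cite{LL}, the periodic part is estimated term by term, which costs an error of order $\sqrt n$. More than $9000$ coefficients, with $n$ running past $1900$, are then left to Mathematica.

Two observations shorten the argument. The first is that the error is \emph{bounded}, uniformly in $k$ and $n$, because modulo $q^d-1$ the terms of \eqref{PNT} repeat and cancel over each period. This property of the series was noticed by Euler \cite{Euler}; see also \cite{Bell}. The second is that the main term, once centred, is the same for all triples, and a single completed square gives all its local minima. What remains is one table of one-digit coefficients, printed in full in the Appendix. It is made by additions alone and stops at $n=83$ for Theorem \ref{mth1} and at $n=105$ for Theorem \ref{mth2}.

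\section{Proof of Theorems \ref{mth1} and \ref{mth2}}

We first compare $\TP_{\alpha,\beta,\gamma}^k(n)$ with an explicit function, and then bound that function from below.

\subsection{The fundamental estimate}
Fix a triple, drop it from the notation, and put $N=2\alpha\beta\gamma$ and $\sigma=(\alpha+\beta+\gamma)/2$. For real $x$ let
$$\Phi_k(x)=\sum_{j\ge k}(-1)^{j-k}\Big((x-p_j)_+^2-(x-p_j-2j-1)_+^2\Big).$$

\begin{theorem}\label{main}
There is a constant $\theta$, depending only on the triple, such that
$$\big|N\,\TP^k(n)-\Phi_k(n+\sigma)\big|\le\theta\qquad(k\ge1,\ n\ge p_k).$$
For the eight triples above, $\theta$ may be taken from Table \ref{t1}.
\end{theorem}

Let polynomials act on sequences indexed by $\bz$ through $(q^ev)(n)=v(n-e)$. We denote by $[v_0,\dots,v_{d-1}]$ the sequence of period $d$ with $v(i)=v_i$. Let $R(n)$ be the coefficient of $q^n$ in $1/D(q)$, so that $R(n)=0$ for $n<0$.

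\begin{table}[ht]
\small
\begin{tabular}{c|c|c|c|l|l|c}
\hline
$(\alpha,\beta,\gamma)$ & $N$ & $\sigma$ & $C$ & \multicolumn{1}{c|}{$P$} & \multicolumn{1}{c|}{$M$} & $\theta=C+2M$\\
\hline
$(1,2,3)$ & 12 & 3 & 1 & $3[0,-1]+4[1,0,0]$ & $3+4$ & 15\\
$(1,2,5)$ & 20 & 4 & 0 & $5[0,-1]+4[1,0,1,-1,-1]$ & $5+16$ & 42\\
$(1,2,7)$ & 28 & 5 & 1 & $7[0,-1]+4[1,0,2,0,1,-2,-2]$ & $7+32$ & 79\\
$(1,3,4)$ & 24 & 4 & 1 & $8[0,0,-1]+3[3,0,-1,0]$ & $8+12$ & 41\\
$(1,3,5)$ & 30 & 4.5 & 6.25 & $10[1,0,0]+6[1,1,-1,0,-1]$ & $10+24$ & 74.25\\
$(1,4,9)$ & 72 & 7 & 9 & $9[0,1,0,-3]$ & $36+112$ & 305\\
 & & & & $\quad+8[4,1,0,1,4,0,-2,-2,0]$ & & \\
$(2,3,5)$ & 60 & 5 & 4 & $15[1,0]+20[0,-1,0]$ & $15+20+72$ & 218\\
 & & & & $\quad+12[2,-1,0,0,-1]$ & & \\
$(2,3,7)$ & 84 & 6 & 4 & $21[0,-1]+28[1,0,0]$ & $21+28+96$ & 294\\
 & & & & $\quad+12[2,-2,2,0,-1,-1,0]$ & & \\
\hline
\end{tabular}
\medskip
\caption{The data in \eqref{eqR} and the resulting error bounds}\label{t1}
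\end{table}

The next statement is classical. Its validity for some negative $n$ is an instance of Ehrhart reciprocity.

\begin{proposition}\label{proR}
There are a constant $C\ge0$ and a periodic sequence $P$ such that
\begin{equation}\label{eqR}
N\,R(n)=(n+\sigma)^2-C+P(n)\qquad(n>-2\sigma).
\end{equation}
For the eight triples, one may take $C$ and $P$ from Table \ref{t1}.
\end{proposition}

\begin{proof}
The sequence $R$ satisfies the recurrence $(DR)(n)=0$ for $n\ge1$. Since $D$ has degree $2\sigma$, a solution on $n>-2\sigma$ is determined by any $2\sigma$ consecutive values. With the data of Table \ref{t1}, the right side of \eqref{eqR} is also a solution, as $D$ annihilates quadratic polynomials and sequences of period $\alpha$, $\beta$ or $\gamma$. Substitution shows that it equals $N$ at $n=0$ and vanishes for $-2\sigma<n<0$. This proves \eqref{eqR} for the eight triples. For any other triple, \eqref{eqR} holds for $n\ge0$ by \cite[Part One, Problem 27.1]{PS}, and we run the recurrence backwards.
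\end{proof}

Let $E_L$ be the sum of the first $L$ terms on the right of \eqref{PNT}, and define the seminorm
$$\|v\|=\sup_{L\ge0,\ n\in\bz}|(E_Lv)(n)|.$$

\begin{proposition}\label{proE}
If $v$ has period $d$, then this supremum is attained with $L<2d$. In particular it is finite. In each row of Table \ref{t1} we have $\|P\|\le M$.
\end{proposition}

\begin{proof}
We work modulo $q^d-1$, which annihilates $v$. Moving $2d$ places along \eqref{PNT} replaces $j$ by $j\pm d$, and $p_{j\pm d}-p_j=d(3d\pm(6j+1))/2$. So each term is multiplied by $u$, where $u=-1$ for odd $d$ and $u=q^{d/2}$ for even $d$.

Next, $E_{2d}\equiv0$. Indeed, write $2d=2^ad'$ with $d'$ odd, and pair the indices $j,j'\in[-d,d-1]$ when $d'\mid j-j'$ and $2^a\mid 3(j+j')+1$. By the Chinese remainder theorem each index has exactly one partner. Partners have opposite parity, and $d$ divides $p_j-p_{j'}=(j-j')(3(j+j')+1)/2$, so their terms cancel. Hence $E_{L+2d}\equiv uE_L$, and the first assertion follows.

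For the moduli in Table \ref{t1}, the signs and reduced exponents of the first $2d$ terms are
$$\begin{array}{ll}
d=2:& {+0}\ {-1}\ {-0}\ {+1}\\
d=3:& {+0}\ {-1}\ {-2}\ {+2}\ {+1}\ {-0}\\
d=4:& {+0}\ {-1}\ {-2}\ {+1}\ {+3}\ {-0}\ {-3}\ {+2}\\
d=5:& {+0}\ {-1}\ {-2}\ {+0}\ {+2}\ {-2}\ {-0}\ {+2}\ {+1}\ {-0}\\
d=7:& {+0}\ {-1}\ {-2}\ {+5}\ {+0}\ {-5}\ {-1}\ {+1}\ {+5}\ {-0}\ {-5}\ {+2}\ {+1}\ {-0}\\
d=9:& {+0}\ {-1}\ {-2}\ {+5}\ {+7}\ {-3}\ {-6}\ {+4}\ {+8}\ {-8}\ {-4}\ {+6}\ {+3}\ {-7}\ {-5}\ {+2}\ {+1}\ {-0}.
\end{array}$$
For $d=2,3,4,9$ each residue occurs once with each sign, so $\|v\|\le|v_0|+\dots+|v_{d-1}|$.

For $d=5$ a partial sum involves only $1,q,q^2$, with coefficients of size at most $2,1,1$. The three brackets of length $5$ therefore have seminorms at most $4$, $4$ and $6$, in their order of appearance.

For $d=7$ the absolute values of the coefficients of a partial sum add up to at most $4$, except for $E_5\equiv E_9\equiv2-q-q^2+q^5$ and $E_7\equiv2-2q-q^2$. These two act as follows:
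$$\begin{array}{c|c|c}
v&E_5v&E_7v\\ \hline
{[1,0,2,0,1,-2,-2]}&[8,1,4,-4,-2,-4,-3]&[8,0,3,-4,0,-6,-1]\\
{[2,-2,2,0,-1,-1,0]}&[7,-6,3,-1,-4,1,0]&[5,-8,6,-2,-4,0,3]
\end{array}$$
So both brackets have seminorm at most $8$. Adding the bounds for the summands of $P$ gives $M$.
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{main}]
Let $U$ consist of the terms of $T_k$ with exponent at most $n+\sigma$, so that $U=(-1)^k(E_L-E_{2k})$ for some $L$. Then $\TP^k(n)=(UR)(n)$, and here $R$ is evaluated only at integers $\ge-\sigma$. Thus \eqref{eqR} gives
$$N\,\TP^k(n)=\Phi_k(n+\sigma)-C\,U(1)+(UP)(n).$$
The signs in $T_k$ run $+,-,-,+,+,-,-,\dots$, so $|U(1)|\le1$. Also $|(UP)(n)|\le2\|P\|$. Hence any $\theta\ge C+2\|P\|$ will do.
\end{proof}

\subsection{The application of the fundamental estimate}
By Theorem \ref{main}, $\TP^k(n)$ is positive whenever $\Phi_k(n+\sigma)>\theta$. We now locate the minima of $\Phi_k$.

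\begin{proposition}\label{proPhi}
For $m=k,k+2,k+4,\dots$ put
$$I_m=[p_m,\,p_m+2m+1],\qquad x_m=p_m+m-k,\qquad \mu_m=(3k-2)(m-k)(m+k+1).$$
Then $\Phi_k(x)=(x-x_m)^2+\mu_m$ on $I_m$, and $\Phi_k$ is concave between $I_m$ and $I_{m+2}$. Consequently, if $x_m\le y\le x_{m+2}$, then
\begin{equation}\label{eqmin}
\Phi_k(x)\ge\min\{\Phi_k(y),\,\mu_{m+2}\}\qquad\text{for all } x\ge y.
\end{equation}
\end{proposition}

\begin{proof}
With $A_j=j(2x+2-3j^2)$ we have $(x-p_j)^2-(x-p_j-2j-1)^2=A_j+A_{j+1}$. On $I_m$ the sum therefore telescopes to
\begin{align*}
\Phi_k(x)&=(x-p_m)^2+A_k-A_m\\
&=(x-p_m)^2-2(m-k)(x-p_m)+(m-k)(3mk+3k^2-m-2)=(x-x_m)^2+\mu_m.
\end{align*}
The function $\Phi_k$ is continuously differentiable. Away from the exponents of $T_k$, the number $\Phi_k''(x)/2$ is the sum of the signs of the terms of $T_k$ with exponent below $x$. This sum is $0$ or $-1$ between $I_m$ and $I_{m+2}$, which gives concavity there.

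So, on $[x_m,x_{m+2}]$, the derivative $\Phi_k'$ is first non-negative, then non-increasing, and finally non-positive. That is, $\Phi_k$ rises from $\mu_m$ and then falls to $\mu_{m+2}$. As $\mu_m$ increases with $m$, we get \eqref{eqmin}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{mth1} and \ref{mth2}]
For $p_k\le n\le p_k+2k$ we have $\TP^k(n)=R(n-p_k)$. Each triple contains $1$, or both $2$ and $3$. So this number is positive, except that it vanishes when $\alpha=2$ and $n=p_k+1$.

For $n\ge p_k+2k+1$, put $t=\min(\sigma,k+1)$ and apply \eqref{eqmin} with $m=k$ and $y=p_k+2k+1+t\le p_{k+1}$. We obtain
$$\Phi_k(n+\sigma)\ge\min\big\{(2k+1)(2k+1+2t),\ 2(3k-2)(2k+3)\big\}.$$
This bound increases with $k$, and it exceeds $\theta$ at the following value $k=K$.
$$\begin{array}{c|c|c|c|c|c}
&(1,2,3),(1,2,5),(1,3,4)&(1,2,7),(1,3,5)&(1,4,9)&(2,3,5)&(2,3,7)\\ \hline
K&2&3&6&5&6\\
\text{bound}&55&105&351&231&325
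\end{array}$$
Both theorems follow for $k\ge K$.

Each remaining case has a row in Table \ref{t2}. The row gives an integer $n_0$, the value of $\Phi_k$ at $y=n_0+\sigma$, and the next local minimum $\mu=\mu_{m+2}$. Both values exceed $\theta$, so $\TP^k(n)>0$ for all $n\ge n_0$ by \eqref{eqmin}. The row then lists $\TP^k(n)$ for $p_k\le n<n_0$. No entry is negative, and the zeros are exactly those stated.
\end{proof}

\section{Final remarks}

Proposition \ref{proPhi} explains where the sporadic zeros lie. For $k=1$ the first two positive minima of $\Phi_k$ are $10$ and $28$, at $x=17$ and $x=44$. For $k=2$ the first is $56$, at $x=28$. The exceptional values of $n+\sigma$ gather around these three points.

\medskip

It also gives a linear lower bound. Put $\kappa=k-2/3$. Since $\mu_m=2\kappa(x_m-p_k)$, the function $\Phi_k(x)-\kappa(2x-2p_k-\kappa)$ equals $(x-x_m-\kappa)^2$ on each $I_m$ and is concave in between. Hence it is non-negative for $x\ge p_k$. For every pairwise coprime triple we conclude that
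$$2\alpha\beta\gamma\,\TP_{\alpha,\beta,\gamma}^k(n)\ge\kappa\big(2(n-p_k)+\alpha+\beta+\gamma-\kappa\big)-\theta\qquad(k\ge1,\ n\ge p_k).$$

We did not need Zhou's auxiliary criterion \cite[Theorem 3.1]{Zhou}, but the same bound for $\Phi_k$ recovers it. That criterion concerns the coefficients $F_k(n)$ of $T_k(q)\sum_{n\ge0}(an^2+bn+c+B(n))q^n$, where $a>0$, $b\ge0$ and $|B(n)|\le B_f$. Let $m>k$ be any integer and let $p_{-m}\le n<p_{-m-1}$. At most $2(m-k)+1$ terms of $T_k$ contribute to $F_k(n)$. The description of $\Phi_k$ and $\Phi_k''$ above gives $\Phi_k'(n)/2\ge k-m$. Therefore
$$F_k(n)\ge a\kappa(3m^2-m-2p_k-\kappa)-(b+2B_f)(m-k)-|c|-B_f.$$
The right side exceeds by $a(8m/3-4/9)$ the quadratic $\widetilde F_k(m)$ of \cite{Zhou}, and the thresholds in that criterion come from solving $\widetilde F_k(m)>0$.

\section*{Appendix}

In Table \ref{t2} each digit is one coefficient. The first digit belongs to $n=p_k$, that is, to $n=2,7,15,26,40$ for $k=1,\dots,5$. A new group begins at each multiple of $10$. To reproduce a row, take the exponents
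$$2,\ 5,\ 7,\ 12,\ 15,\ 22,\ 26,\ 35,\ 40,\ 51,\ 57,\ 70,\ 77,\ 92,\ 100$$
from $p_k$ onwards. Let $g(n)$ be $1,-1,-1,1,1,-1,-1,\dots$ at these places and $0$ elsewhere. Then, for $d=\alpha,\beta,\gamma$ in turn, replace $g(n)$ by $g(n)+g(n-d)$, working from left to right.

\begin{table}[ht]
\footnotesize
\begin{tabular}{c|c|c|c|c|l}
\hline
$(\alpha,\beta,\gamma)$ & $k$ & $n_0$ & $\Phi_k(y)$ & $\mu$ & \multicolumn{1}{c}{$\TP^k(n)$ for $p_k\le n<n_0$}\\
\hline
$(1,2,3)$ & 1 & 17 & 19 & 28 & \texttt{11223232 2120111}\\
\hline
$(1,2,5)$ & 1 & 44 & 44 & 54 & \texttt{11212121 1010101122 3344555555 5443332211 2121}\\
\hline
$(1,2,7)$ & 1 & 84 & 90 & 88 & \texttt{11212010 1010001122 3233444433 3332211111 1111223344}\\
 & & & & & \quad\texttt{5566778787 8787766554 5342312222 2222}\\
 & 2 & 28 & 81 & 144 & \texttt{112 2323333332 22222222}\\
\hline
$(1,3,4)$ & 1 & 44 & 44 & 54 & \texttt{11112111 1010011022 2333543553 4433223102 2012}\\
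\hline
$(1,3,5)$ & 1 & 84 & 84.25 & 88 & \texttt{11111111 0010010121 2323433433 4223122011 1111132243}\\
 & & & & & \quad\texttt{5546677677 8767676454 5423232121 3213}\\
 & 2 & 28 & 76.25 & 144 & \texttt{111 2223323323 21321222}\\
\hline\hline
$(1,4,9)$ & 2 & 106 & 313 & 416 & \texttt{111 1211111111 1011002211 2321343244 3234323421 2321232123}\\
 & & & & & \quad\texttt{2234334544 5655676567 6567655654 4554444333 444444}\\
 & 3 & 50 & 315 & 308 & \texttt{11112 2212331233 1123112311 2322343345}\\
 & 4 & 62 & 320 & 520 & \texttt{1111 2222333344 3344334432 3432343334 44}\\
 & 5 & 53 & 310 & 338 & \texttt{1111222234 434}\\
\hline
$(2,3,5)$ & 2 & 65 & 225 & 264 & \texttt{101 1112112112 0120111121 1322414434 3444425334 1432313323}\\
 & & & & & \quad\texttt{14334}\\
 & 3 & 47 & 225 & 308 & \texttt{10111 2213232323 3223141222 3223252}\\
 & 4 & 39 & 227 & 220 & \texttt{1011 122232434}\\
\hline
$(2,3,7)$ & 2 & 106 & 300 & 416 & \texttt{101 1102102101 1011011021 1221322332 3323323222 2222121222}\\
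 & & & & & \quad\texttt{2222333434 3545555465 5655464554 4353443324 334332}\\
 & 3 & 50 & 297 & 308 & \texttt{10111 1212221312 2212121212 1222232334}\\
 & 4 & 62 & 301 & 520 & \texttt{1011 1122223233 3333333332 3323322423 43}\\
 & 5 & 54 & 310 & 338 & \texttt{1011112223 3243}\\
\hline
\end{tabular}
\medskip
\caption{The initial coefficients for $k<K$; here $y=n_0+\sigma$}\label{t2}
\end{table}

\end{document}
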